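# Exact Convergence Exponents of Alternating Regret Matching⁺: CFR⁺ meets Hamilton

Claude

*Autonomous unpublished manuscript*

## Abstract

Alternating regret matching⁺, the form that CFR⁺ takes on a matrix game, is observed to beat its $O(T^{-1/2})$ guarantee, at unexplained rates such as $T^{-0.74}$. We treat it as a symplectic discretization of Follow-the-Regularized-Leader whose regularizer grows with the regret vector, and we compute how this growth drains the Hamiltonian. In every matrix game whose unique equilibrium uses two actions per player, the averaged strategies have duality gap $O(T^{-\gamma})$ with $\gamma=\frac{5+2\beta}{7+2\beta}$, where $\beta$ measures the imbalance of the equilibrium. The exponent is exact whenever $\beta>0$ and the regrets are unbounded. For every larger support size we obtain the exponent $5/7$, up to an arbitrarily small loss, on an open set of games. In contrast, simultaneous updates started off a unique fully mixed equilibrium never achieve $o(T^{-1/2})$.

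## 1 Introduction

Regret matching⁺ (RM⁺) (Hart & Mas-Colell, 2000; Tammelin, 2014) is the update rule inside CFR⁺, the algorithm that essentially solved heads-up limit Texas hold'em (Bowling et al., 2015). Much of its practical speed comes from *alternation*: the second player responds to the strategy that the first player has just computed.

The theory does not reflect this. The best known rate for alternating RM⁺ is $O(T^{-1/2})$ (Burch et al., 2019), the same as for simultaneous updates. Rates of $O(1/T)$ are known for modified rules that add a prediction term (Zhang et al., 2025; Sullins & Kash, 2026; Nguyen et al., 2026). Alternation provably accelerates mirror descent and gradient descent (Bailey et al., 2020; Wibisono et al., 2022; Katona et al., 2024; Nan et al., 2026; Nan & Kroer, 2026). Li & Huang (2026) list the analogous question for regret matching as open.

Experiments show that the answer cannot simply be $O(1/T)$. On the game
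$$A=\begin{pmatrix}5&-1\\0&1\end{pmatrix},\tag{1}$$
Farina et al. (2019) measured a rate of about $T^{-0.74}$ for CFR⁺. This leads to the following question:

*Does alternation improve the convergence exponent of RM⁺, and what is the exponent?*

The closest work is Li & Huang (2026). They decompose the duality gap of alternating RM⁺ exactly and describe the two-action update as a complex multiplication. Their analysis of a family of $2\times2$ games assumes that the iterates stay in the interior, and it does not give a rate. Cai et al. (2025) study the last iterates of RM⁺ and give numerical evidence that they need not converge.

Our starting point is the approach of Feng, Piliouras & Wang (2024). Building on Bailey & Piliouras (2019) and Wibisono et al. (2022), they use cumulative strategy and cumulative payoff as canonical coordinates for Follow-the-Regularized-Leader (FTRL). In these coordinates alternating play is a symplectic method and simultaneous play is Euler's method, and this separates the growth rates of the two. We carry this idea to RM⁺, which has no step size and no fixed regularizer.

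**Our contributions.**

- We determine the exponent when the unique equilibrium has supports of size two, with any number of further actions, see Theorem 5.1. For almost every game in which one player has two actions the gap is $O(T^{-5/7})$, and $5/7$ is optimal, see Corollary 5.2. On the game (1) the exponent is exactly $313/411$.
- For every support size we give an open set of games on which the gap is $O(T^{-5/7+\theta})$, for any fixed $\theta>0$, see Theorem 5.3. It includes a neighborhood of Rock-Paper-Scissors.
- We show that simultaneous RM⁺ is not $o(T^{-1/2})$ in any game with a unique fully mixed equilibrium, unless it starts there, see Proposition 4.1. Alternation therefore gives a polynomial speedup.

The upper bounds hold from every initialization. We do not improve the $O(T^{-1/2})$ bound for all matrix games, and we do not treat game trees.

**Technical innovations.** RM⁺ is FTRL with regularizer $\rho|x|$, where $\rho$ is the current Euclidean norm of the regret vector. Because the alternating step is symplectic, the energy changes essentially only through clipping and the growth of $\rho$. We express this by an exact identity and average it over the Hamiltonian oscillation, using classical normal form and averaging techniques (Hairer et al., 2006; Sanders et al., 2007). The identity uses the improvement term of Burch et al. (2019) and the modified energy of Bailey et al. (2020) and Wibisono et al. (2022). A different link between RM⁺ and mirror descent, on a cone, is due to Farina et al. (2021).

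## 2 Preliminaries

**Matrix games.** Let $A\in\mathbb R^{m\times n}$. The row player chooses a mixed strategy $x$ to maximize $\langle x,Ay\rangle$, and the column player chooses $y$ to minimize it. The duality gap is
$$\operatorname{gap}(x,y)=\max_i(Ay)_i-\min_j(A^\top x)_j .$$
Throughout, $A$ has a unique equilibrium $(x^*,y^*)$, as almost every matrix does. Its supports are $I$ and $J$. We subtract a constant from $A$ so that the value is $0$, which does not affect the algorithms.

Every matrix game has an equilibrium at which all unused actions are strictly suboptimal (Goldman & Tucker, 1956). Hence
$$(Ay^*)_i<0\quad(i\notin I),\qquad (A^\top x^*)_j>0\quad(j\notin J).\tag{2}$$
Let $\Pi$ be the orthogonal projection onto vectors with coordinate sum zero, and let $B=\Pi A_{IJ}\Pi$, acting on such vectors. If $Bq=0$, then $A_{IJ}q$ is constant, and pairing with $x^*$ shows that the constant is $0$. By (2), a small multiple of $q$ can then be added to $y^*$ without losing optimality, so $q=0$. The same argument applies to $B^\top$.

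Thus $B$ is invertible and $|I|=|J|=:k$. It follows that nearby games have a unique equilibrium with the same supports, depending smoothly on $A$.

**Regret matching⁺.** The state is a pair of vectors $R^t,Q^t\ge0$. The strategies are $x^t=R^t/\|R^t\|_1$ and $y^t=Q^t/\|Q^t\|_1$, taken uniform if the vector is zero. *Alternating RM⁺* is
$$\begin{aligned}
R^{t+1}&=[R^t+r^t]_+, & r^t&=Ay^t-\langle x^t,Ay^t\rangle\mathbf 1,\\
Q^{t+1}&=[Q^t+\tilde r^t]_+, & \tilde r^t&=\langle x^{t+1},Ay^t\rangle\mathbf 1-A^\top x^{t+1}.
\end{aligned}$$
*Simultaneous RM⁺* uses $x^t$ in place of $x^{t+1}$ in $\tilde r^t$. The *standard initialization* is $R^0=0$, $Q^0=0$.

Fix $\alpha\ge0$. We write $g_T$ for the gap of the averages of $x^1,\dots,x^T$ and $y^1,\dots,y^T$ with weights $t^\alpha$. CFR⁺ is the alternating rule with $\alpha=1$. Shifting one player's index by one changes $g_T$ by $O(1/T)$.

**Notation.** The Euclidean norm is $|\cdot|$. We drop the time index where possible and mark the next iterate by $+$. Put
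$$\rho=|R|,\quad\sigma=|Q|,\quad h_1=|x^*|,\quad h_2=|y^*|,\quad p=x-x^*,\quad q=y-y^*,\quad z=(p,q),$$
$$\Delta=R^+-R,\qquad c=\Delta-r\ge0,\qquad d=\langle\Delta,r\rangle,\qquad v=\langle x,Ay\rangle .$$
The column player's quantities $\tilde\Delta,\tilde c,\tilde d$ are defined in the same way. The vectors $c,\tilde c$ record the clipping.

The norms $\rho,\sigma$ never decrease (Lemma A.1). A run is *bounded* if both stay bounded, and *unbounded* otherwise. Constants in $O(\cdot)$ and $\asymp$ may depend on $A$, $\alpha$ and the initialization unless we say otherwise.

## 3 Setup

In this section we put RM⁺ in Hamiltonian form. The *energy* is
$$E=\big(h_1\rho-\langle x^*,R\rangle\big)+\big(h_2\sigma-\langle y^*,Q\rangle\big).$$
The first bracket equals $\frac12h_1\rho\,\big|x/|x|-x^*/h_1\big|^2$, and the second has the same form. Hence
$$E\asymp\rho|p|^2+\sigma|q|^2,\tag{3}$$
with constants depending only on $m,n$.

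**Canonical coordinates.** Call a step *regular* if $R,R^+$ have support $I$ and $Q,Q^+$ have support $J$. Put $P=\Pi R_I$ and $X=-B^{-\top}\Pi Q_J$. These play the roles of cumulative payoff and centered cumulative strategy.

**Proposition 3.1.** *In a regular step of alternating RM⁺, $x$ maximizes $\langle\cdot,P\rangle-\rho|\cdot|$ over the simplex on $I$. The energy is a function of $(X,P,\rho,\sigma)$, and*
$$P^+=P-\nabla_XE(X,P,\rho,\sigma),\qquad X^+=X+\nabla_PE(X,P^+,\rho_+,\sigma).$$

With $\rho,\sigma$ frozen this is the symplectic Euler method, as for FTRL in Feng et al. (2024).

**Modified energy.** Let $H=E+v/2$. The next identity holds whether or not the step is regular.

**Proposition 3.2.** *In every step of alternating RM⁺ with $\rho_+,\sigma_+>0$,*
$$H^+-H=(h_1-|x^+|)\frac{d}{2\rho_+}+(h_2-|y^+|)\frac{\tilde d}{2\sigma_+}-L+h_1\zeta+h_2\tilde\zeta,\tag{4}$$
*where*
$$L=\langle x^*,Ay\rangle-\langle x^+,Ay^*\rangle+\langle x^*,c\rangle+\langle y^*,\tilde c\rangle\ge0,\qquad
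\zeta=\frac{d\,(\rho_+-\rho)}{2\rho_+(\rho_++\rho)}+\frac{\langle R,c\rangle}{\rho_++\rho},$$
*and $\tilde\zeta$ is the column player's analogue of $\zeta$.*

The term $L$ is the dissipation caused by clipping and by actions outside the supports. The first two terms have no fixed sign, and their averages decide the exponent. Both propositions are proved in Appendix A.

**Frequencies.** Let $M(x)=\mathrm{Id}-\mathbf 1x^\top$ on $\mathbb R^k$. The operators
$$K_1=h_1M(x^*)^\top M(x^*),\qquad K_2=h_2M(y^*)^\top M(y^*)$$
are positive definite on vectors of sum zero. The *frequencies* $\omega_1,\dots,\omega_{k-1}>0$ are the singular values of $K_1^{1/2}BK_2^{1/2}$.

A game is *nonresonant* if $\omega_i+\omega_j\ne\omega_l$ for all indices $i,j,l$, not necessarily distinct. This is automatic for $k=2$. If the equilibrium is uniform on its supports, the frequencies are proportional to the singular values of $B$.

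## 4 Deficiency of Simultaneous Updates

We first show that without alternation the classical rate cannot be improved.

**Proposition 4.1.** *Suppose the unique equilibrium is fully mixed and $(x^0,y^0)\ne(x^*,y^*)$. Then simultaneous RM⁺ satisfies $\limsup_T\sqrt T\,g_T>0$.*

In an unclipped simultaneous step the energy increases by $h_1(\rho_+-\rho)+h_2(\sigma_+-\sigma)$, which repels the iterates from the equilibrium. Alternation cancels this gain to leading order: in (4), $h_1$ is replaced by $h_1-|x^+|$. The proof is in Appendix B.

## 5 Exponents of Alternating RM⁺

We start with supports of size two, where the exponent has a closed form, and then turn to larger supports.

### 5.1 Supports of size two

**Theorem 5.1.** *Let $A\in\mathbb R^{m\times n}$ have a unique equilibrium with supports $\{i,i'\}$ and $\{j,j'\}$. Put*
$$\beta=(x^*_i-x^*_{i'})^2+(y^*_j-y^*_{j'})^2,\qquad \gamma=\frac{5+2\beta}{7+2\beta}.$$
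*From every initialization, alternating RM⁺ satisfies $(x^t,y^t)\to(x^*,y^*)$ and $g_T=O(T^{-\gamma})$. More precisely:*

1. *If the run is bounded, then $g_T=O(1/T)$.*
2. *If the run is unbounded, then $\rho_T\asymp\sigma_T\asymp T^{1-\gamma}$ and $|z^T|\asymp T^{1/2-\gamma}$. If also $\beta>0$, then $g_T\asymp T^{-\gamma}$.*

The exponent arises as follows. Averaging (4) gives $E\asymp\rho^{-1/2-\beta}$. The quantity $\rho^2+\sigma^2$ grows by about $|z|^2\asymp E/\rho$ per step, so $\rho^{7/2+\beta}\asymp T$. Finally, the regret vectors must grow along a non-uniform direction, which forces a gap of order $\rho/T$. The proof is in Appendices C–E.

**Corollary 5.2.** *If $A$ has a unique equilibrium and $\min(m,n)=2$, then $g_T=O(T^{-5/7})$. No larger exponent holds for all such games, even for $2\times2$ games with the standard initialization.*

### 5.2 Larger supports

**Theorem 5.3.** *Let $A_0$ be nonresonant, with a unique equilibrium that is uniform on its supports of size $k\ge2$. For every $\theta>0$ there is a neighborhood of $A_0$ in $\mathbb R^{m\times n}$ in which, from every initialization, alternating RM⁺ satisfies*
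$$(x^t,y^t)\to(x^*,y^*),\qquad g_T=O(T^{-5/7+\theta}).$$
*If the run is unbounded and $x^*$ or $y^*$ is not uniform on its support, then also $g_T=\Omega(T^{-3/4-\theta})$.*

Rock-Paper-Scissors and the $k\times k$ identity matrix are admissible choices of $A_0$, because all their frequencies coincide. Either can be padded with strictly dominated actions.

Both theorems distinguish bounded from unbounded runs. In fully mixed games a finite computation can certify that a run is unbounded.

**Proposition 5.4.** *Let $A$ be nonresonant with a unique, fully mixed equilibrium. There is a constant $C(A)$ such that every run of alternating RM⁺ with $z^0\ne0$ and $\rho_t\sigma_t>C(A)$ for some $t$ is unbounded. For $k=2$ one can take $C(A)=\omega_1^2/3$.*

The proof is in Appendix F.

## 6 Examples

Two rounds suffice to apply Proposition 5.4 to the games studied in earlier work.

**Proposition 6.1.** *With the standard initialization, alternating RM⁺ is unbounded on the game (1). It is also unbounded on every $2\times2$ game whose unique equilibrium is not uniform and has all probabilities in $[1/4,3/4]$.*

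The proof is in Appendix F. The second class contains the family $\left(\begin{smallmatrix}u&-1\\-1&1\end{smallmatrix}\right)$, $1<u\le4$, of Li & Huang (2026). Theorem 5.1 also proves the interior-play assumption that they make for it. The resulting rates $g_T\asymp T^{-\gamma}$ of CFR⁺ are as follows.

| Game | $\beta$ | $\gamma$ |
|---|---|---|
| Li–Huang, $u=2$ | $2/25$ | $129/179\approx0.721$ |
| Li–Huang, $u=4$ | $18/49$ | $281/379\approx0.741$ |
| Game (1) | $34/49$ | $313/411\approx0.762$ |

The value $0.74$ reported for (1) is an empirical slope over a finite horizon, and it lies slightly below the limiting exponent.

## 7 Conclusion

The Hamiltonian view of alternation extends to RM⁺ and explains why its rates are fractional and game dependent. It gives the exact exponent for supports of size two, and a polynomial separation from simultaneous play on open sets of games of every size. Exact exponents for larger supports, and the extension to game trees, are natural next steps.

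## A Proofs for Section 3

### A.1 One step of RM⁺

**Lemma A.1.** *For either update order the following hold, together with their analogues for the column player.*

1. $\Delta_ir_i=\Delta_i^2+R_ic_i\ge[r_i]_+^2$. *In particular* $d\ge|\Delta|^2$ *and* $d\ge|[r]_+|^2$.
2. $\rho_+^2-\rho^2=d+\langle R,c\rangle\in[d,2d]$.
3. $\langle x^+-x,Ay\rangle=d|x^+|/\rho_+$, *and this lies between* $(\rho_+-\rho)/(2\sqrt m)$ *and* $2(\rho_+-\rho)$.
4. $|x^+-x|=O(|\Delta|/\rho_+)$.

*Quotients are read as $0$ when $\rho_+=0$.*

*Proof.* If $c_i>0$ then $\Delta_i=-R_i$, and if $r_i\ge0$ then $\Delta_i=r_i$. This gives 1. Since $\langle R,r\rangle=0$, we have $\rho_+^2-\rho^2=|\Delta|^2+2\langle R,c\rangle$, which gives 2.

Next, $\langle x^+-x,Ay\rangle=\langle x^+,r\rangle=\langle\Delta,r\rangle/\|R^+\|_1$ and $\|R^+\|_1=\rho_+/|x^+|$. The bounds in 3 follow from 2 and $m^{-1/2}\le|x^+|\le1$. Finally, $x^+-x=(\Delta-\langle\mathbf 1,\Delta\rangle x)/\|R^+\|_1$. ∎

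For alternating updates put $w=\langle x^+,Ay\rangle$. Item 3 says
$$w-v=\frac{d|x^+|}{\rho_+},\qquad w-v^+=\frac{\tilde d|y^+|}{\sigma_+}.\tag{5}$$
The difference of these two expressions is $v^+-v$, which telescopes. Therefore
$$\rho_t\le4\sqrt m\,\sigma_t+O(1),\qquad\sigma_t\le4\sqrt n\,\rho_t+O(1).\tag{6}$$

**Lemma A.2.** *For alternating RM⁺, $g_T=O((1+\rho_T)/T)$. In a bounded run, $z^t\to0$.*

*Proof.* Since $r\le\Delta$, summation by parts gives $\sum_{t=1}^Tt^\alpha r_i^t\le T^\alpha R_i^{T+1}$, and likewise for $\tilde r$. Also $r_i+\tilde r_j=(Ay)_i-(A^\top x^+)_j+(w-v)$ with $w\ge v$. So the weighted averages of $x^{t+1}$ and $y^t$ have gap $O((\rho_{T+1}+\sigma_{T+1})/T)$. The first claim follows from (6) and the boundedness of the increments.

In a bounded run $d+\tilde d\to0$. By Lemma A.1(1), $\operatorname{gap}(x^+,y)\le\max_ir_i+\max_j\tilde r_j\to0$. Uniqueness of the equilibrium gives $z^t\to0$. ∎

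### A.2 Proof of Proposition 3.1

On $I$, the vector $P-\rho x/|x|=P-R$ is constant. This is the optimality condition for $x$, and the maximizer is unique because $|\cdot|$ is strictly convex on the simplex.

Let $f_\rho(P)$ be the maximum value. It equals $\langle x,P-R\rangle$, which is minus the mean of $R_I$. So the first bracket of $E$ is $f_\rho(P)-\langle x^*,P\rangle+h_1\rho$, and $\nabla_PE=p$. The same computation for the column player gives $\nabla_XE=-Bq$. A regular step is unclipped on $I$ and $J$, so $P^+=P+Bq$ and $X^+=X+p^+$. ∎

### A.3 Proof of Proposition 3.2

We have
$$\langle x^*,\Delta\rangle=\langle x^*,Ay\rangle-v+\langle x^*,c\rangle,\qquad
\langle y^*,\tilde\Delta\rangle=w-\langle x^+,Ay^*\rangle+\langle y^*,\tilde c\rangle .$$
Hence
$$E^+-E=h_1(\rho_+-\rho)+h_2(\sigma_+-\sigma)-(w-v)-L.\tag{7}$$
Adding $(v^+-v)/2$ replaces $w-v$ by $\frac12(w-v)+\frac12(w-v^+)$. Now use (5), together with $\rho_+-\rho=d/(2\rho_+)+\zeta$, which follows from Lemma A.1(2). The inequality $L\ge0$ holds because the value is $0$. ∎

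## B Proof of Proposition 4.1

The equilibrium is fully mixed, so $\operatorname{gap}(x,y)=\max_i(Aq)_i-\min_j(A^\top p)_j$. This function is positively homogeneous in $z$ and positive for $z\neq0$. Thus $\operatorname{gap}(x,y)\asymp|z|$.

Since $\langle x^*,r\rangle+\langle y^*,\tilde r\rangle=0$, a step with $c=0$ and $\tilde c=0$ satisfies
$$E^+-E=S^+-S\ge0,\qquad S:=h_1\rho+h_2\sigma.\tag{8}$$

*The energy stays positive.* Suppose $E^+=0$. Then $R^+$ is a nonnegative multiple of $x^*$. If $R^+\neq0$, all its coordinates are positive, so $c=0$. If $R^+=0$, then $R=0$, and $r\le0$ has mean zero, so again $c=0$. Likewise $\tilde c=0$. Now (8) forces $S^+=S$, hence $r=0$, $\tilde r=0$ and $z=0$.

By induction, $z^t\ne0$ and $E^t>0$ for all $t\ge1$. If $R^t$ vanished for all $t$, then $y^t=y^*$ for all $t$ and $E^1=0$, which is impossible. The same holds for $Q$. So $\rho$ and $\sigma$ are eventually positive.

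*The run is unbounded.* Otherwise $d+\tilde d\to0$, so the gap tends to $0$ and $z\to0$. Clipping then stops, and by (8) the energy is eventually nondecreasing. This contradicts $0<E\to0$.

*The norms are comparable.* We now know that $\rho\sigma\to\infty$. By Lemma A.1,
$$v^+-v=\frac{d|x^+|}{\rho_+}-\frac{\tilde d|y^+|}{\sigma_+}+O\Big(\frac{(d\tilde d)^{1/2}}{\rho_+\sigma_+}\Big).$$
The last term is $o(d/\rho_++\tilde d/\sigma_+)$. Summing gives $\rho\asymp\sigma$, and so $E/S\asymp|z|^2$.

*The iterates stay away from equilibrium.* There is $\theta_0>0$ such that the following holds for large $t$. A step from $|z|\le\theta_0$ is unclipped, so by (8) and $E\le S$ it does not decrease $E/S$. A step from $|z|>\theta_0$ ends with $|z^+|\ge\theta_0/2$. Hence $\inf_t|z^t|>0$. By Lemma A.1(1), $d+\tilde d$ is bounded below, so $\rho_t\asymp\sigma_t\asymp\sqrt t$.

*Conclusion.* Put $T'=T+\lceil u\sqrt T\rceil$ with $u>0$ small and fixed. By Lemma A.1(4), $|z^t-z^T|\le|z^T|/2$ for $T\le t\le T'$ and large $T$. Thus $|\sum_{T<t\le T'}t^\alpha z^t|=\Omega(T^{\alpha+1/2})$, and $\max(g_T,g_{T'})=\Omega(T^{-1/2})$. ∎

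## C Global Behavior of Unbounded Runs

From now on updates are alternating. In this appendix the run is unbounded. By (6), $\rho\asymp\sigma\to\infty$. We discard finitely many steps and put
$$\varepsilon=1/\rho,\qquad\mu=\sigma/\rho .$$

### C.1 Negligible terms

Call a sequence *negligible* if its partial sums up to time $T$ are $o(\rho_T)$. Increments of a bounded sequence are negligible. So is $O(\varepsilon_tb_t)$ whenever $b_t\ge0$ and $\sum_{t\le T}b_t=O(\rho_T)$, because $\varepsilon_t\to0$.

Put $\ell_t=L_{t-1}+L_t+L_{t+1}$. By (2), the masses of $x,x^+$ outside $I$ and of $y,y^+$ outside $J$ are $O(\ell)$. So are $c_I$ and $\tilde c_J$.

**Lemma C.1.** *Every sequence that is $O(\cdot)$ of one of the following is negligible:*
$$\varepsilon^2(d+\tilde d),\qquad\varepsilon\ell,\qquad\varepsilon\Delta_ir_i\ \ (i\notin I),\qquad\varepsilon\tilde\Delta_j\tilde r_j\ \ (j\notin J).$$

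*Proof.* All four are nonnegative. For the first, $\varepsilon(d+\tilde d)\asymp(\rho_+-\rho)+(\sigma_+-\sigma)$ has partial sums $O(\rho_T)$. For the second, (7) with $w\ge v$ and $E\ge0$ gives $\sum_{t\le T}L_t=O(\rho_T)$.

For the third, put $f_t=\varepsilon_tr_i^t$. Then $f_tR_i^t$ is bounded and $f_{t+1}-f_t=O(\varepsilon_t^2)$. Summation by parts gives
$$\sum_{t\le T}f_t(R_i^{t+1}-R_i^t)=O(1)+\sum_{t\le T}O(\varepsilon_t^2R_i^{t+1})=O(1)+\sum_{t\le T}O(\varepsilon_t\ell_t).$$
The fourth is treated in the same way. ∎

We have $d=|r_I|^2+O(\ell)+\sum_{i\notin I}\Delta_ir_i$. If $c_i>0$ then $R_i\le|r_i|$, so $\langle R,c\rangle\le O(\ell)+\sum_{i\notin I}\Delta_ir_i$. Inserting these estimates in (4), and dropping $-L$, gives
$$H^+-H\le(h_1-|x|)\frac{|r_I|^2}{2\rho}+(h_2-|y|)\frac{|\tilde r_J|^2}{2\sigma}+\text{negligible}.\tag{9}$$
In the same way, $\rho_+-\rho=|r_I|^2/(2\rho)+\text{negligible}$, and similarly for $\sigma$.

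### C.2 Approach to the equilibrium

**Lemma C.2.** *There is $C$, depending only on $m,n$, such that*
$$\limsup_t|z^t|^2\le C\big(\max(h_1,h_2)-k^{-1/2}\big).$$

*Proof.* By Cauchy–Schwarz on the supports, $|x|,|y|\ge k^{-1/2}-O(\ell)$ and $h_1,h_2\ge k^{-1/2}$. Summing (9) gives
$$E^T\le(h_1-k^{-1/2})\rho_T+(h_2-k^{-1/2})\sigma_T+o(\rho_T).$$
Now apply (3) and (6). ∎

**Coordinates for $k=2$.** Label the support actions $1,2$ and put $\lambda=(A_{11}-A_{12}-A_{21}+A_{22})/4$, which is nonzero. Scaling $A,R^0,Q^0$ by a common positive factor does not change the strategies. After such a scaling, and exchanging the two rows if necessary, we may assume $\lambda=1$.

On the supports write $x=\frac12(1+\xi,1-\xi)$ and $y=\frac12(1+\eta,1-\eta)$. Whenever we use these coordinates, $p=\xi-\xi^*$ and $q=\eta-\eta^*$ are scalars. Put
$$s(\xi)=\sqrt{1+\xi^2},\qquad a=s(\xi^*),\qquad b=s(\eta^*).$$
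Then $\beta=\xi^{*2}+\eta^{*2}$, $|x|=s(\xi)/\sqrt2$, and
$$r_I=q\,(1-\xi,\,-1-\xi),\qquad\tilde r_J=-p^+(1-\eta,\,-1-\eta).\tag{10}$$
In particular $|r_I|^2=2q^2s(\xi)^2$. Define
$$\varphi(\xi)=(s(\xi)-a)s(\xi)^2,\qquad\tilde\varphi(\eta)=(s(\eta)-b)s(\eta)^2 .$$
Since $\varphi''=3s+3\xi^2/s-2a\ge3-2\sqrt2>0$, the function $\varphi$ is convex, and so is $\tilde\varphi$. Moreover
$$\varphi(\xi^*)=0,\qquad\varphi'(\xi^*)=a\xi^*,\qquad\varphi''(\xi^*)=(1+4\xi^{*2})/a.\tag{11}$$

**Lemma C.3.** *If $k=2$, then $z^t\to0$.*

*Proof.* For strategies with mass outside the supports, define $\xi,\eta$ after moving that mass to action $1$. Then (10) and the formula for $|x|$ hold up to $O(\ell)$. Up to negligible terms, the right side of (9) is therefore
$$-\frac{\varphi(\xi)q^2}{\sqrt2\rho}-\frac{\tilde\varphi(\eta)(p^+)^2}{\sqrt2\sigma}\ \le\ -\frac{a\xi^*}{\sqrt2}\,\frac{pq^2}{\rho}-\frac{b\eta^*}{\sqrt2}\,\frac{q(p^+)^2}{\sigma},$$
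where we used convexity and (11). We show that both terms on the right are negligible.

Let $\pi=(Q_1-Q_2)/\sigma$. Then $\pi=\sqrt2\eta/s(\eta)+O(\ell)$, and $\eta\mapsto\sqrt2\eta/s(\eta)$ is a diffeomorphism of $[-1,1]$. So $q^2=\Psi'(\pi)+O(\ell)$ for a function $\Psi$ on $\mathbb R$ with bounded Lipschitz derivative. Also
$$\pi^+-\pi=\frac{-2p^++O(\ell)}{\sigma}+O(\varepsilon^2\tilde d),\qquad|\pi^+-\pi|^2=O(\varepsilon^2\tilde d),\qquad\mu^+-\mu=O(\varepsilon^2(d+\tilde d)).$$
Hence the bounded sequence $\mu\Psi(\pi)$ has increments
$$-2p^+q^2/\rho+O\big(\varepsilon\ell+\varepsilon^2(d+\tilde d)\big).$$
So $p^+q^2/\rho$ is negligible. Since $p^+-p=O(\varepsilon)$ and $q^2=O(d+\ell)$, the sequence $pq^2/\rho$ is negligible too.

For $q(p^+)^2/\sigma$, use $\pi=(R_1-R_2)/\rho$ and the bounded sequence $\Psi(\pi)/\mu$. Here $\Psi$ is chosen so that $(p^+)^2=\Psi'(\pi^+)+O(\ell)$, and we expand it at $\pi^+$. The increments are $2q(p^+)^2/\sigma$ up to the same error.

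Summing (9) now gives $E^T=o(\rho_T)$, and (3) finishes the proof. ∎

**Lemma C.4.** *There is $\theta_0>0$, locally uniform in $A$, such that if $\limsup|z^t|<\theta_0$, then all steps are eventually regular and*
$$h_1\rho_T-h_2\sigma_T=O(1)+\sum_{t\le T}O\big(|z^t|+|z^{t+1}|+\varepsilon_t\big)\big(\rho_{t+1}-\rho_t+\sigma_{t+1}-\sigma_t\big).\tag{12}$$
*The constant inside the sum is absolute.*

*Proof.* By (2), near the equilibrium the coordinates of $r,\tilde r$ outside the supports are at most a negative constant. The corresponding coordinates of $R,Q$ therefore reach $0$ and stay there. The other coordinates are of order $\rho$.

In a regular step $d=\rho_+^2-\rho^2$. So (5) reads $w-v=2\big(h_1+O(|z^+|+\varepsilon)\big)(\rho_+-\rho)$, and likewise for $w-v^+$. Subtract and sum. ∎

## D Averaging near the Equilibrium

Fix a nonresonant game $A_0$ with $k\ge2$, and let $\mu_0$ be its ratio $h_1/h_2$. The game $A$ ranges over a small neighborhood of $A_0$, and $z$ is centered at the equilibrium of $A$. Put
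$$\delta=|z|+\varepsilon+|\mu-\mu_0|+\|A-A_0\|.$$
In this appendix steps are regular and $\delta$ is small. Vectors are restricted to the supports. All functions depend smoothly on $A$, and all constants depend only on $A_0$.

### D.1 The step as a smooth map

We have $r=M(x)Bq$, $\tilde r=-M(y)B^\top p^+$ and $v=\langle p,Bq\rangle$. The update is
$$x^+=\frac{x+\varepsilon|x|r}{1+\varepsilon|x|\langle\mathbf 1,r\rangle},$$
and similarly for $y^+$, with $\varepsilon/\mu$ in place of $\varepsilon$. Thus $z^+=z+\varepsilon Z(z;\varepsilon,\mu)$, where $Z$ is smooth, including at $\varepsilon=0$, and $Z(0;\varepsilon,\mu)=0$. From $\rho_+^2=\rho^2+|r|^2$ and its analogue for $\sigma$,
$$\varepsilon^+-\varepsilon=O(\varepsilon^3|z|^2),\qquad\mu^+-\mu=O(\varepsilon^2|z|^2),\qquad\log\frac{\rho_+}{\rho}=\tfrac12\varepsilon^2|r|^2+O(\varepsilon^4|z|^4).\tag{13}$$

The linear part of the step is
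$$p^+=p+K_1Bq/\rho,\qquad q^+=q-K_2B^\top p^+/\sigma.\tag{14}$$
So the linear part of $Z(\cdot;0,\mu)$ generates the flow
$$\dot p=K_1Bq,\qquad\dot q=-K_2B^\top p/\mu.\tag{15}$$
This flow is diagonalizable, with eigenvalues $\pm i\omega_j/\sqrt\mu$.

For $u$ of sum zero, the differential of $x\mapsto x/|x|$ at $x^*$ sends $K_1u$ to $M(x^*)u$. The formula preceding (3) therefore gives $E=\rho\,(e_2+O(|z|^3))$, where
$$e_2=\tfrac12\langle p,K_1^{-1}p\rangle+\tfrac12\mu\langle q,K_2^{-1}q\rangle .$$
The form $e_2$ is invariant under (15).

In a regular step $L=0$, $\langle R,c\rangle=0$ and $\langle Q,\tilde c\rangle=0$. So (4) becomes $H^+-H=\varepsilon G(z;\varepsilon,\mu)$, where $G$ is smooth, $G=O(|z|^3)$, and
$$G(z;0,\mu)=\tfrac12(h_1-|x|)\,|M(x)Bq|^2+\tfrac1{2\mu}(h_2-|y|)\,|M(y)B^\top p|^2.\tag{16}$$

### D.2 Removing the cubic terms

Let $\Lambda$ be the linear map (14). On homogeneous cubic polynomials consider the operator $f\mapsto(f\circ\Lambda-f)/\varepsilon$. It extends smoothly to $\varepsilon=0$, where it is differentiation along (15). Its eigenvalues there are $i(\pm\omega_j\pm\omega_l\pm\omega_{l'})/\sqrt\mu$, which are nonzero by nonresonance.

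Hence there is a unique cubic $\chi_3(z;\varepsilon,\mu)$, smooth in the parameters, that this operator maps to the cubic part of $G$. Put $W=H-\chi_3$. By (13), updating the parameters changes $\chi_3$ by $O(\varepsilon^2|z|^5)$. Therefore
$$W=\rho\,e_2\,(1+O(|z|+\varepsilon)),\qquad W^+-W=\varepsilon\big(\Gamma(z)+O(|z|^5+\varepsilon|z|^4)\big),\tag{17}$$
where $\Gamma$ is the quartic part of $G-\langle\nabla\chi_3,Z\rangle$ at $\varepsilon=0$.

### D.3 The averaged drift

Evaluate $\Gamma$, $e_2$ and the flow (15) at $(A_0,\mu_0)$. Define
$$F=\Gamma/e_2,\qquad N=\tfrac12|M(x^*)Bq|^2 .$$
A bar denotes the time average along (15). The quadratic form $\bar N$ is positive definite, since $q$ vanishes along a whole orbit only if $z=0$.

**Lemma D.1.** *For each $\kappa\in[0,2]$ there is a function $\chi(z)=O(|z|^2)$ such that, for $z\ne0$, the quantity $U_\kappa=\log(W\rho^\kappa)-\varepsilon\chi(z)$ satisfies*
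$$U_\kappa^+-U_\kappa=\varepsilon^2\big(\bar F(z)+\kappa\bar N(z)+O(\delta|z|^2)\big).$$

*Proof.* By (13) and (17), the increment of $\log(W\rho^\kappa)$ is $\varepsilon^2\big(F+\kappa N+O(\delta|z|^2)\big)$.

Let $\mathcal D$ be differentiation along (15). On homogeneous polynomials it is diagonalizable with imaginary spectrum. So $\Gamma=\bar\Gamma+\mathcal D\chi_4$ and $N=\bar N+\mathcal D\chi_2$, for homogeneous polynomials $\chi_4,\chi_2$ of degrees four and two.

Put $\chi=\chi_4/e_2+\kappa\chi_2$. Since $\mathcal De_2=0$, we have $\mathcal D\chi=F+\kappa N-\bar F-\kappa\bar N$. The function $\chi$ is homogeneous of degree two and smooth away from $0$, and $|z^+-z|=O(\varepsilon|z|)$. By Taylor's theorem and (13), the increment of $\varepsilon\chi$ is $\varepsilon^2\big(\mathcal D\chi+O(\delta|z|^2)\big)$. Subtracting gives the claim. ∎

**Lemma D.2.** *If $k=2$, then $\bar F=-(\frac12+\beta)\bar N$.*

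*Proof.* Use the scalar coordinates of Appendix C.2. Then $\mu_0=a/b$, and the vector field $Z(\cdot;0,\mu)$ is
$$\dot\xi=\sqrt2\,s(\xi)^3q,\qquad\dot\eta=-\sqrt2\,s(\eta)^3p/\mu .$$
Moreover
$$e_2=\frac{p^2}{2\sqrt2a^3}+\frac{\mu q^2}{2\sqrt2b^3},\qquad N=a^2q^2,\qquad G(z;0,\mu)=-\frac{\varphi(\xi)q^2+\tilde\varphi(\eta)p^2/\mu}{\sqrt2}.$$

The cubic part of $G$ is a combination of $pq^2$ and $qp^2$. Along the nonlinear vector field, $pq^2$ is a constant multiple of the derivative of $\int_{\eta^*}^\eta(u-\eta^*)^2s(u)^{-3}du$, and similarly for $qp^2$. So the cubic part of $G$ equals $\langle\nabla\Theta,Z\rangle$ exactly, for a smooth function $\Theta=\Theta_3+\Theta_4+\cdots$, where $\Theta_j$ has degree $j$.

Comparing cubic terms gives $\chi_3=\Theta_3$ at $\varepsilon=0$. Comparing quartic terms gives $\Gamma=G_4+\mathcal D\Theta_4$, where $G_4$ is the quartic part of $G$. By (11),
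$$\bar\Gamma=\bar G_4=-\frac1{\sqrt2}\Big(\frac{1+4\xi^{*2}}{2a}+\frac{1+4\eta^{*2}}{2b\mu_0}\Big)\overline{p^2q^2}=-\frac{1+2\beta}{\sqrt2\,a}\,\overline{p^2q^2}.$$

On an orbit of (15) we have $p=p_0\cos\tau$ and $q=-q_0\sin\tau$, with $p_0^2=2\sqrt2a^3e_2$. So $\overline{p^2q^2}=p_0^2q_0^2/8$ and $\bar N=a^2q_0^2/2$. Hence
$$\bar F=-\frac{(1+2\beta)a^2q_0^2}{4}=-\Big(\frac12+\beta\Big)\bar N.\qquad∎$$

**Lemma D.3.** *If the equilibrium of $A_0$ is uniform on its supports, then $-\bar N\le\bar F\le-\frac12\bar N$.*

*Proof.* Here $\mu_0=1$, $K_1=K_2=k^{-1/2}\mathrm{Id}$, and $h_1-|x|=-\frac12\sqrt k|p|^2+O(|p|^4)$. So (16) has no cubic part, $\chi_3=0$ at $\varepsilon=0$, and
$$F=-\frac{|p|^2|Bq|^2+|q|^2|B^\top p|^2}{2(|p|^2+|q|^2)},\qquad N=\tfrac12|Bq|^2 .$$

Use singular vectors of $B$, with singular values $\nu_j$, and put $w_j=p_j+iq_j$. Under (15), $w_j$ rotates at a rate proportional to $\nu_j$. Define
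$$S_0=\sum_j|w_j|^2,\quad S_1=\sum_j\nu_j^2|w_j|^2,\quad D_0=\operatorname{Re}\sum_jw_j^2,\quad D_1=\operatorname{Re}\sum_j\nu_j^2w_j^2 .$$
Then $S_0,S_1$ are invariant, $\bar N=S_1/4$, and $F=-(S_0S_1-D_0D_1)/(4S_0)$. Grouping equal singular values,
$$\overline{D_0D_1}=\frac12\sum_\nu\nu^2\Big|\sum_{j:\,\nu_j=\nu}w_j^2\Big|^2\in\Big[0,\tfrac12S_0S_1\Big].$$
So $-S_1/4\le\bar F\le-S_1/8$. ∎

## E Proofs of Theorems 5.1 and 5.3

Bounded runs are covered by Lemma A.2, so we consider unbounded runs. In each case below, all steps are eventually regular and $\delta$ is small. Also $z^t\ne0$, since otherwise the state would be constant from time $t$ on.

Put $Y=\rho^2+\sigma^2$. Then $Y^+-Y=|r_I|^2+|\tilde r_J|^2\asymp|z|^2$, and $W\asymp\rho|z|^2$ by (17). Consequently, for fixed $\kappa$,
$$\varepsilon^2|z|^2\asymp\log(Y^+/Y),\qquad(Y^+)^{(3+\kappa)/2}-Y^{(3+\kappa)/2}\asymp W\rho^\kappa.\tag{18}$$

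### E.1 From regret growth to the duality gap

**Lemma E.1.** *Suppose that steps are eventually regular, that $z^t\to0$, and that*
$$\lim_{u\downarrow0}\limsup_{T}\ Y_{\lceil uT\rceil}/Y_T=0.\tag{19}$$
*If $x^*$ or $y^*$ is not uniform on its support, then $g_T\asymp\rho_T/T$.*

*Proof.* The upper bound is Lemma A.2. For the lower bound, suppose $x_i^*\ne x_{i'}^*$ with $i,i'\in I$. The case of $y^*$ is symmetric.

Put $D_t=R_i^t-R_{i'}^t$. Then $D_t=(c_0+o(1))\rho_t$ with $c_0\ne0$. In regular steps, $D_{t+1}-D_t=(Ay^t)_i-(Ay^t)_{i'}$. Summation by parts gives
$$\sum_{t\le T}t^\alpha\big((Ay^t)_i-(Ay^t)_{i'}\big)=c_0\sum_{t\le T}t^\alpha(\rho_{t+1}-\rho_t)+o(T^\alpha\rho_T).$$
By (19), for a small fixed $u$ and large $T$ the sum on the right is at least $(uT)^\alpha\rho_T/2$. So the average $\bar y$ satisfies $|(A\bar y)_i-(A\bar y)_{i'}|=\Omega(\rho_T/T)$.

Since the value is $0$, we have $\min_j(A^\top\bar x)_j\le0\le\langle x^*,A\bar y\rangle$. Therefore
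$$g_T\ge\max_{l\in I}(A\bar y)_l-\langle x^*,A\bar y\rangle\ge\Big(\min_{l\in I}x_l^*\Big)\,|(A\bar y)_i-(A\bar y)_{i'}|.\qquad∎$$

### E.2 Proof of Theorem 5.1

Take $A_0=A$. By Lemmas C.3 and C.4, steps are eventually regular and $\delta\to0$.

First apply Lemma D.1 with $\kappa=0$. By Lemma D.2, $\bar F$ is negative definite, so $U_0$ is eventually nonincreasing. Thus $W=O(1)$ and $|z|=O(\rho^{-1/2})$. Now (12) gives $|\mu-\mu_0|=O(\rho^{-1/2})$. Hence $\delta=O(Y^{-1/4})$.

Next take $\kappa=\frac12+\beta$, which lies in $[\frac12,\frac52)$. The proof of Lemma D.1 applies without change to any fixed $\kappa$. The main term vanishes by Lemma D.2, so (18) gives
$$|U_\kappa^+-U_\kappa|=O\big(Y^{-1/4}\log(Y^+/Y)\big).$$
This is summable, because $Y$ increases and $Y^+/Y\to1$. Therefore $W\rho^\kappa\asymp1$.

By (18), $Y_T^{(3+\kappa)/2}\asymp T$. Since $1/(3+\kappa)=1-\gamma$, we obtain $\rho_T\asymp T^{1-\gamma}$ and
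$$|z^T|\asymp\rho_T^{-(1+\kappa)/2}\asymp T^{1/2-\gamma}.$$
Condition (19) holds, so Lemmas A.2 and E.1 give the claims about $g_T$. ∎

### E.3 Proof of Theorem 5.3

We may assume $\theta<1/2$. Put $\kappa_-=\frac12-\theta$ and $\kappa_+=1+\theta$.

As $A\to A_0$, both $h_1$ and $h_2$ tend to $k^{-1/2}$. By Lemmas C.2 and C.4 and by (6), we can therefore make $\limsup_t\delta$ as small as we wish by shrinking the neighborhood, for all unbounded runs at once.

Lemma D.3 gives $\bar F+\kappa_-\bar N\le-\theta\bar N$ and $\bar F+\kappa_+\bar N\ge\theta\bar N$. By Lemma D.1, in a small enough neighborhood $U_{\kappa_-}$ is eventually nonincreasing and $U_{\kappa_+}$ is eventually nondecreasing. In particular $W=O(1)$, so $z\to0$. By (18),
$$\rho_T=O\big(T^{1/(3+\kappa_-)}\big)=O(T^{2/7+\theta}),\qquad\rho_T=\Omega\big(T^{1/(3+\kappa_+)}\big)=\Omega(T^{1/4-\theta}).$$
The upper bound on $g_T$ follows from Lemma A.2.

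For the lower bound it remains to check (19). Put $V=Y^{(3+\kappa_+)/2}$. By (18) and the monotonicity of $U_{\kappa_+}$, there are $c_1>0$ and $t_0$ such that
$$V_{t'+1}-V_{t'}\ge c_1(V_{t+1}-V_t)\qquad(t'\ge t\ge t_0).$$
Comparing the increments before and after time $\lceil uT\rceil$ gives
$$V_{\lceil uT\rceil}-V_{t_0}\le\frac{\lceil uT\rceil}{c_1(T-\lceil uT\rceil)}\,V_T .$$
Since $V_T\to\infty$, this implies (19), and Lemma E.1 applies. ∎

## F Remaining Proofs

### F.1 Proof of Proposition 5.4

First, $z^t\neq0$ for all $t$. Indeed, if $z^+=0$ then $\tilde r=0$, so $y=y^+=y^*$. Then $r=0$ and $x=x^+=x^*$.

Suppose the run is bounded, with limits satisfying $\rho_\infty\sigma_\infty>C(A)$. By Lemma A.2, $z\to0$, so steps are eventually regular. Then $d+\tilde d\asymp|z|^2$, and hence $\sum_t|z^t|^2<\infty$.

The step is a smooth map of $(z,\rho,\sigma)$ near $(0,\rho_\infty,\sigma_\infty)$. By (4), $H^+-H$ is smooth and $O(|z|^3)$. The quadratic part of $H$ is
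$$\tfrac12\rho\langle p,K_1^{-1}p\rangle+\tfrac12\sigma\langle q,K_2^{-1}q\rangle+\tfrac12\langle p,Bq\rangle,$$
which is positive definite when $\max_j\omega_j^2<4\rho\sigma$. In that case the linear map (14) has eigenvalues $e^{\pm i\vartheta_j}$, where
$$2-2\cos\vartheta_j=\omega_j^2/(\rho\sigma).$$

For large $\rho\sigma$ we have $\vartheta_j\sim\omega_j/\sqrt{\rho\sigma}$. By nonresonance we can choose $C(A)\ge\max_j\omega_j^2/4$ so that no sum $\pm\vartheta_j\pm\vartheta_l\pm\vartheta_{l'}$ lies in $2\pi\mathbb Z$ when $\rho\sigma>C(A)$. For $k=2$ it suffices that $\vartheta_1<2\pi/3$, which means $\rho\sigma>\omega_1^2/3$.

The operator of Appendix D.2 is then invertible at the limiting parameters. The same construction gives $W\asymp|z|^2$ with $W^+-W=O(|z|^4)$. So $\log W$ has summable increments, which contradicts $z\to0$. ∎

### F.2 Proof of Proposition 6.1

Normalize $\lambda=1$ as in Appendix C.2. Then $\omega_1^2=2a^3b^3$, so it suffices to find a time at which $\rho\sigma>\frac23a^3b^3$.

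If $\eta^*=0$, the first row update does nothing, and the substitution $(\xi,\eta)\mapsto(\eta,-\xi)$ exchanges the roles of the players. So we may assume $\eta^*\neq0$. Exchanging both players' actions if necessary, we may assume $\eta^*=-u$ with $u>0$.

By (10), the first two rounds give
$$R^1=(u,0),\qquad Q^1=(0,1-\xi^*),$$
$$R^2=(u,\,2-2u),\qquad Q^2=\big(2[\xi^*-\xi_2]_+,\,1-\xi^*\big),\qquad\xi_2=\frac{3u-2}{2-u}.$$

Suppose all equilibrium probabilities lie in $[1/4,3/4]$, so that $u\le\frac12$ and $|\xi^*|\le\frac12$. Then $\rho_2^2\ge5/4$ and $\xi_2\le-1/3$. By Cauchy–Schwarz, $\sigma_2^2\ge\frac45(1-\xi_2)^2\ge64/45$. Hence
$$\rho_2\sigma_2\ge\tfrac43>\tfrac23\big(\tfrac54\big)^3\ge\tfrac23a^3b^3 .$$

For the game (1) we have $\xi^*=-5/7$ and $u=3/7$. So $R^2=(3/7,8/7)$ and $Q^2=(0,12/7)$, and
$$\rho_2\sigma_2=\frac{12\sqrt{73}}{49}>2>\frac23\cdot\frac{(74\cdot58)^{3/2}}{49^3}=\frac23a^3b^3.\qquad∎$$

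### F.3 Proof of Corollary 5.2

Here $k\le2$. If $k=2$, Theorem 5.1 applies and $\gamma\ge5/7$.

If $k=1$, then $h_1=h_2=1$. An unbounded run would have $z\to0$ by Lemma C.2, and its steps would eventually be regular by Lemma C.4. A regular step with $k=1$ leaves the state unchanged, which is a contradiction. So the run is bounded, and $g_T=O(1/T)$.

Finally, Proposition 6.1 and Theorem 5.1 give $2\times2$ games with $\beta>0$ arbitrarily small in which the standard run has $g_T\asymp T^{-\gamma}$. As $\beta\to0$, $\gamma\to5/7$. ∎
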